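\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^{d-1}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Range expansion without a comparison principle]{Range expansion without a comparison principle: traveling waves and sharp front asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear nonlocal equation proposed by Berestycki and Mellet for colonies of immotile cells that expand by growth and congestion. Its fronts were understood only after passing to a singular limit. The equation itself has no comparison principle, and its linearization at the empty state involves no dispersal.
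For general increasing growth and pressure laws, we show that traveling waves exist exactly for speeds $c\geq c^*$ and are unique up to translation. The proof rests on an integrated form of the wave equation, which turns out to preserve order.
For the pressure laws $u^\gamma$ with $\gamma$ large and finite, we then describe all solutions with compactly supported data, in every dimension. They converge uniformly to the slowest wave, located at $|x|=c^*t-(d-1)\mu\ln t$ up to a continuous function of the direction. Here the maximum principle is replaced by an entropy inequality for the arrival time of the front.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A colony of immotile cells gains territory although none of its members moves by itself. Dividing cells push their neighbors toward less crowded places, and they stop dividing when no such place is within reach. Berestycki and Mellet \cite{BM} recently proposed to describe this mechanism by the equation
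\begin{equation}\label{eq:star}\tag{$\star$}
\pa_t u=\big[g(u)(1-K*p)+K*(g(u)p)\big](1-p),\qquad p=P(u),
\end{equation}
for the density $u(t,x)\in[0,1]$, $x\in\R^d$. They showed that for $P(u)=u^\gamma$ the limit $\gamma\to\infty$ leads to an obstacle problem, and they found the traveling waves and the spreading speed of that limit problem.

For \eqref{eq:star} itself, they left open whether traveling waves exist, whether a comparison principle holds, and at what speed a colony spreads \cite[Section 8]{BM}. They also raised the finer questions of convergence to a wave and of logarithmic shifts in the front position.

Two features make these questions difficult. First, as we shall see, the comparison principle always fails. Second, the linearization at $u=0$ is $\pa_tu=g'(0)u$, which does not propagate at all. The speed is therefore selected by the nonlinear part of the front, which is exactly where the order structure is missing.

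\medskip
In this paper, we classify all traveling waves of \eqref{eq:star} for general $g$, $P$ and $K$ (Theorem \ref{thm:TW}). There is a minimal speed $c^*$, given by a min-max formula, and exactly one wave for each $c\geq c^*$. We also show that colonies spread at speed $c^*$ up to an explicit factor (Proposition \ref{prop:rough}).

Our main result (Theorem \ref{thm:main}) concerns $P(u)=u^\gamma$ with $\gamma\geq\gamma_0$. Every nontrivial solution with compactly supported data satisfies
$$
u(t,x)=\phi_*\Big(|x|-c^*t+(d-1)\mu\ln t+s_\infty\big(\tfrac{x}{|x|}\big)\Big)+o(1)\qquad\text{as }t\to\infty,
$$
uniformly in space, where $\phi_*$ is the slowest wave. The threshold $\gamma_0$ does not depend on the initial state, which need not be symmetric or close to a wave. For $\gamma<\gamma_0$ we do not determine the exact spreading speed.

\medskip
{\bf Organization of the paper:}
Section \ref{sec:model} presents the structure of the equation. The results are stated in Section \ref{sec:results} and compared with earlier work in Section \ref{sec:review}. Traveling waves are classified in Section \ref{sec:TW}, and the bounds on the spreading speed are proved in Section \ref{sec:rough}. In Section \ref{sec:arrival} we derive an approximate equation for the arrival time of the front. Section \ref{sec:front} analyzes this equation and proves the main theorem.

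\section{The general model}\label{sec:model}

\subsection{The equation}
In \eqref{eq:star}, $g$ is the rate of division in the absence of crowding, $P$ is the pressure law, and $K$ describes how far cells can be pushed. The assumptions on them are listed in Section \ref{sec:assumptions}. We set
$$
G=gP,\qquad F(a,b)=(g(b)-g(a))P(b),
$$
so that \eqref{eq:star} becomes
\begin{equation}\label{eq:B}
\pa_tu=(1-P(u))\,\B[u],\qquad \B[u](x)=g(u(x))+\int K(x-y)F(u(x),u(y))\,dy.
\end{equation}
Each continuous $u^{in}:\R^d\to[0,1]$ gives rise to a unique global solution, which is continuous, $[0,1]$-valued and nondecreasing in time. This is \cite[Proposition 4.1]{BM}, whose proof applies to any Lipschitz pressure law.

\subsection{Failure of the comparison principle}
The function $F(a,\cdot)$ is strictly increasing on $[a,1]$. However, $F(a,b)<0=F(a,0)$ for $0<b<a$: a thinly populated neighbor takes away more room than it gives cells.

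Let $u_2^{in}$ be a narrow bump with $u_2^{in}(0)=a\in(b,1)$, and let $u_1^{in}=\max(u_2^{in},b)$. These data are ordered and agree at the origin. As the bump shrinks, $\pa_t(u_1-u_2)(0,0)$ tends to $(1-P(a))F(a,b)<0$. Hence \eqref{eq:star} does not preserve order, for any admissible $g$, $P$, $K$.

The size of this defect is measured by
\begin{equation}\label{eq:delta}
\delta:=\max_{b\in[0,1]}\Big(1-\frac{g(b)}{g(1)}\Big)P(b)\in(0,1),
\end{equation}
since $F(a,b)\geq-\delta g(a)$. Let $\B^+$ be defined as $\B$, with $\max(F,0)$ in place of $F$. Then
\begin{equation}\label{eq:sandwich}
(1-\delta)g(u)\leq(1-\delta)\B^+[u]\leq\B[u]\leq\B^+[u]\leq g(1).
\end{equation}

\subsection{A balance law}
Let $\Phi(u)=\int_0^u\frac{P}{1-P}$. Multiplying \eqref{eq:B} by $\Phi'(u)$ gives
$$
\pa_t\Phi(u)=G(u)+\int K(x-y)\,p(x)p(y)\big(g(u(y))-g(u(x))\big)dy,
$$
where the integrand is antisymmetric in $(x,y)$. Let $J(s)=\int_{\R^{d-1}}K(s,y')\,dy'$, with $J=K$ if $d=1$. For a nonincreasing $\psi:\R\to[0,1]$, the rate at which the half-line $(s,\infty)$ gains $\Phi(\psi)$ is
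\begin{equation}\label{eq:M}
\M[\psi](s)=\int_s^\infty G(\psi)+\iint_{y<s<x}J(x-y)P(\psi(x))F(\psi(x),\psi(y))\,dy\,dx.
\end{equation}
Unlike $\B$, the operator $\M$ preserves order (Lemma \ref{lem:order}). This is the key to the theory of traveling waves.

\section{Main results for the general model}\label{sec:results}

\subsection{Assumptions and definition}\label{sec:assumptions}
Let $d\geq1$. For some $\ell,\ell_0>0$, we assume
\begin{gather}
K\in L^\infty(\R^d)\text{ is radial},\quad K\geq0,\quad\textstyle\int K=1,\quad K=0\text{ outside }B_\ell,\quad\inf_{B_{3\ell_0}}K>0,\label{eq:HK}\\
g\in C^2([0,1])\text{ is strictly increasing},\quad g(0)=0,\quad g'(0)>0,\label{eq:Hg}\\
P\in C^1([0,1])\text{ is strictly increasing},\quad P(0)=0,\quad P(1)=1,\quad P'(1)>0.\label{eq:HP}
\end{gather}
We write $L=\max g'$ and fix $g_0>0$ with $g(u)\geq g_0u$. The assumptions cover $K=\one_{B_\ell}/|B_\ell|$, linear growth, logistic growth with carrying capacity at least $2$, and $P(u)=u^\gamma$ with $\gamma\geq1$.

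\begin{definition}
A \emph{traveling wave} with speed $c\in\R$ is a function $\phi\in C^1(\R;[0,1])$ with $\phi(-\infty)=1$ and $\phi(+\infty)=0$, such that $\phi(x\cdot e-ct)$ solves \eqref{eq:star} for $e\in\Sph$. A \emph{localized solution} is a solution whose initial state is continuous, $[0,1]$-valued, compactly supported and not identically zero.
\end{definition}

\subsection{Main results}\ \medskip

\noindent{\bf Traveling waves.} The first theorem requires no smallness assumption.

\begin{theorem}\label{thm:TW}
Assume \eqref{eq:HK}--\eqref{eq:HP}. There is $c^*>0$ such that \eqref{eq:star} has a traveling wave with speed $c$ if and only if $c\geq c^*$. This wave is unique up to translation and strictly decreasing. Moreover:
\begin{itemize}
\item[(1)] If $c>c^*$, then $\phi(s)e^{g'(0)s/c}$ has a finite positive limit at $+\infty$.
\item[(2)] The wave $\phi_*$ with speed $c^*$ satisfies $\phi_*(s)\leq C\phi_*(s-\ell)^2$ for large $s$, so it decays at least doubly exponentially.
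\item[(3)] We have
$$c^*=\min_\psi\ \sup_{s\in\R}\ \frac{\M[\psi](s)}{\Phi(\psi(s))},$$
where $\psi:\R\to(0,1)$ ranges over the continuous nonincreasing functions with $\psi(-\infty)=1$ and $\int_0^\infty G(\psi)<\infty$.
\end{itemize}
\end{theorem}

We normalize $\phi_*$ by $P(\phi_*(0))=1/2$.

\medskip
\noindent{\bf Spreading.} For every pressure law, $c^*$ gives the speed of invasion up to the defect \eqref{eq:delta}.

\begin{proposition}\label{prop:rough}
Assume \eqref{eq:HK}--\eqref{eq:HP}, and let $u$ be a localized solution. As $t\to\infty$,
$$
\inf_{|x|\leq ct}u(t,x)\to1\ \text{ if }0<c<(1-\delta)c^*,\qquad\sup_{|x|\geq ct}u(t,x)\to0\ \text{ if }c>\frac{c^*}{1-\delta}.
$$
\end{proposition}

For linear $g$ and $P(u)=u^\gamma$, one has $\delta=\gamma^\gamma/(\gamma+1)^{\gamma+1}$.

\medskip
\noindent{\bf Position and shape of the front.} For stiff pressure laws, the front can be located up to $o(1)$.

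\begin{theorem}\label{thm:main}
Assume \eqref{eq:HK}--\eqref{eq:Hg}. There is $\gamma_0=\gamma_0(d,K,g)$ with the following property. If $P(u)=u^\gamma$ with $\gamma\geq\gamma_0$, there is $\mu=\mu(d,K,g,\gamma)>0$ such that every localized solution satisfies
$$
\lim_{t\to\infty}\ \sup_{x\neq0}\Big|u(t,x)-\phi_*\Big(|x|-c^*t+(d-1)\mu\ln t+s_\infty\big(\tfrac x{|x|}\big)\Big)\Big|=0
$$
for some continuous function $s_\infty:\Sph\to\R$.
\end{theorem}

The constant $\mu$ is a ratio of two moments of a kernel built from $\phi_*$; see \eqref{eq:moments}. The theorem also justifies the use of the singular model to predict speeds.

\begin{corollary}\label{cor:speed}
For $\gamma\geq\gamma_0$, every localized solution has spreading speed exactly $c^*=c^*_\gamma$. If moreover $K$ has bounded variation and support $\overline{B_\ell}$, then $c_\gamma^*$ converges, as $\gamma\to\infty$, to the minimal speed of the obstacle problem studied in \cite{BM}.
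\end{corollary}

\section{A brief review of related results}\label{sec:review}

\subsection{Fronts with a comparison principle}
For scalar reaction-diffusion equations, Rothe \cite{Ro} proved convergence to pushed fronts, that is, fronts whose speed is selected nonlinearly. The logarithmic delay due to curvature was studied by Uchiyama \cite{Uc} and Roussier \cite{Rou}, and by Du, Quir\'os and Zhou \cite{DQZ} for degenerate diffusion. The closest analogues of Theorem \ref{thm:main} are the theorem of Roquejoffre and Roussier-Michon \cite{RR} for bistable equations and its Fisher-KPP counterpart \cite{RRR}. In those works the angular shift is Lipschitz, whereas we only show that it is continuous. The global results among these rely on the maximum principle, and so does the spreading theorem of \cite{BM}.

\subsection{Non-monotone equations}
Without a comparison principle, much is known when the speed is determined by the linearization at zero. Examples are the nonlocal Fisher-KPP equation \cite{BNPR,BHR} and non-monotone integral equations \cite{Th,LLW,FZ}. For the latter, Thieme \cite{Th} introduced the idea of trapping the equation between two monotone ones. We use his idea for Proposition \ref{prop:rough}. In our case the two bounding speeds differ, so it cannot give an exact result.

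For systems without order structure, planar fronts are stable under small perturbations when a spectral condition holds. See Kapitula \cite{Ka} and, for nonlocalized perturbations, de Rijk and van Winden \cite{dRvW}, who use a Cole-Hopf transform for the interface. These results start from data close to a planar front.

\subsection{Comparison with our approach}
Once $\M$ is known to preserve order, we can use the sliding method of Berestycki and Nirenberg \cite{BN}. The min-max formula is of the type introduced by Hadeler and Rothe \cite{HR}.

For Theorem \ref{thm:main}, we consider the difference $Z$ between the arrival time of the front and its predicted value. We show that $e^{\pm\Lambda Z}$ are subsolutions of a linear equation, in an averaged sense. This is in the spirit of the Cole-Hopf transform and of the relative entropy method \cite{MMP}. The exponent $\Lambda$ is not chosen to linearize the problem. It is taken large, so that convexity produces a dissipation which absorbs both the nonlinear terms and the terms of the wrong sign, whatever the shape of the front.

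\section{Traveling waves: Proof of Theorem \ref{thm:TW}}\label{sec:TW}

From now on we rescale space so that $\ell=1$. The kernel $J$ is even, has mass one, vanishes outside $[-1,1]$ and is positive on $(-3\ell_0,3\ell_0)$. Traveling waves solve
\begin{equation}\label{eq:TW}
-c\phi'=(1-P(\phi))\B[\phi],\qquad\B[\phi]=g(\phi)(1-J*P(\phi))+J*G(\phi).
\end{equation}
By \eqref{eq:sandwich}, the right-hand side is nonnegative, and it is positive where $0<\phi<1$. Hence $c>0$ and $\phi$ is nonincreasing. We have $\phi<1$ because $-c\phi'\leq C(1-\phi)$. We have $\phi>0$ because at a first zero we would find $\phi'=0$ and $\B[\phi]>0$.

It is useful to enlarge this class. A \emph{profile} with speed $c>0$ is a nonincreasing Lipschitz function $\phi:\R\to[0,1)$, not identically zero, that solves \eqref{eq:TW} on $\{\phi>0\}$. By \eqref{eq:sandwich} and \eqref{eq:HP}, a profile is strictly decreasing where it is positive, and it tends exponentially to $1$ at $-\infty$ and to $0$ at $+\infty$. Either it is a wave, or it vanishes on a half-line, in which case we call it \emph{truncated}. In this section, constants may depend on the speeds, locally uniformly.

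\begin{lemma}\label{lem:order}
\emph{(i)} A profile with speed $c$ satisfies $c\,\Phi(\phi)=\M[\phi]$ on $\R$. The function $\Phi(\phi)$ is Lipschitz, and $c\,\Phi(\phi(s))=g(1)|s|+O(1)$ as $s\to-\infty$.

\emph{(ii)} Let $\psi_1\geq\psi_2$ be continuous, nonincreasing and $[0,1]$-valued, with $\int_0^\infty G(\psi_1)<\infty$. Then
$$
\M[\psi_1](s)-\M[\psi_2](s)\geq\frac12\int_s^\infty\big(G(\psi_1)-G(\psi_2)\big).
$$
The inequality is strict if $\psi_2>0$ and $\psi_1\not\equiv\psi_2$ on $(s-\ell_0,s)$.
\end{lemma}

\begin{proof}
The integrand of the double integral in \eqref{eq:M} is antisymmetric, so $\M[\phi]'=-P(\phi)\B[\phi]$. This is also the derivative of $c\,\Phi(\phi)$, including where $\phi=0$, and both functions vanish at $+\infty$. The derivative is bounded and equals $-g(1)+O(1-\phi(s+1))$. This proves (i).

For (ii), we raise $\psi_2$ to $\psi_1$ first on $(-\infty,s)$ and then on $[s,\infty)$. In the first step, $F(\psi_2(x),\psi_2(y))$ is replaced by $F(\psi_2(x),\psi_1(y))$, where $\psi_2(x)\leq\psi_2(y)\leq\psi_1(y)$. This increases $\M$, and strictly so under the additional hypothesis. For the second step we write
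$$
\M[\psi](s)=\int_s^\infty\Big\{G(\psi(x))\Big(1-\int_{y<s}J(x-y)P(\psi(y))dy\Big)+P(\psi(x))\int_{y<s}J(x-y)G(\psi(y))dy\Big\}dx.
$$
Since $\int_{y<s}J(x-y)dy\leq1/2$ for $x>s$, the coefficient of $G(\psi(x))$ is at least $1/2$. That of $P(\psi(x))$ is nonnegative.
\end{proof}

\begin{lemma}\label{lem:exist}
For each $c>0$ there is a profile with $\phi(0)=1/2$. Such a profile is truncated if $c$ is small, and it is a wave if $c>6L$.
\end{lemma}

\begin{proof}
Let $X$ be the set of nonincreasing functions $\psi:\R\to[0,1]$ with $\psi(0)=1/2$ and Lipschitz constant at most $g(1)/c$. It is convex, and compact for local uniform convergence. Extend $g$ and $P$ by zero to negative values. To $\psi\in X$ we associate the positive part of the solution of
$$
-c\phi'=(1-P(\phi))\big[g(\phi)(1-J*P(\psi))+J*G(\psi)\big],\qquad\phi(0)=1/2.
$$
This defines a continuous map $X\to X$. By the Schauder-Tychonoff theorem it has a fixed point, which is a profile.

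For a wave with $\phi(0)=1/2$, we have $-c\phi'\geq(1-P(\frac12))G(\frac12)\int_{\ell_0}^\infty J$ on $(0,\ell_0)$. This bounds $c$ from below.

Now let $c>6L$. On $\{\phi>0\}$ we have $-c\phi'(s)\leq L\min(1,2\phi(s-1))$. In particular $-\phi'<\phi$ for $s\leq0$. As long as this inequality holds, $\phi$ stays positive and $\phi(s-1)\leq3\phi(s)$, so $-\phi'\leq(6L/c)\phi$. Hence it holds on all of $\R$.
\end{proof}

\begin{lemma}\label{lem:tail}
For a profile with $\phi(0)=1/2$, the limit $A=\lim_{s\to\infty}\phi(s)e^{g'(0)s/c}$ exists and is finite. If $A=0$, then $\phi(s)\leq C\phi(s-1)^2$ for all $s\geq0$.
\end{lemma}

\begin{proof}
On $\{\phi>0\}$, we write \eqref{eq:TW} as $-c\phi'=a\phi+b$ with $b=(1-P(\phi))J*G(\phi)$. Then $|a-g'(0)|\leq C\phi(s-1)$ and $0\leq b\leq C\phi(s-1)^2$. We set $a=g'(0)$ and $b=0$ where $\phi=0$.

Let $\lambda=g'(0)/c$ and $E(s)=\exp(\frac1c\int_0^sa)$. Since $\phi$ decays exponentially, $E(s)e^{-\lambda s}$ stays between two positive constants on $[-1,\infty)$ and converges. As $(E\phi)'=-Eb/c\leq0$, the limit $A$ exists, and $\phi(\sigma)\leq C\phi(s)e^{-\lambda(\sigma-s)}$ for $\sigma\geq s\geq-1$. If $A=0$, then
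$$
\phi(s)\leq C\int_s^\infty e^{\lambda(\sigma-s)}\phi(\sigma-1)^2d\sigma\leq C\phi(s-1)^2.\qedhere
$$
\end{proof}

We call a profile \emph{steep} if $A=0$. Steep profiles decay faster than any exponential, and they include the truncated ones. The integrated equation degenerates as $\phi\to0$, so tails require a separate argument.

\begin{lemma}\label{lem:cross}
Let $\phi_1$ be a wave with speed $c_1$, and let $\phi_2$ be a steep wave with speed $c_2\geq c_1$. There is $\eps>0$, depending on the speeds but not on the translates, such that no point $R$ satisfies both $\phi_1(R)=\phi_2(R)\leq\eps$ and $\phi_1>\phi_2$ on $(-\infty,R)$.
\end{lemma}

\begin{proof}
Suppose that $R$ is such a point, with $\eps\leq1/2$. Then $\phi_i(s)\leq\eps e^{-(s-R)/C}$ for $s\geq R$. The difference $w=\phi_1-\phi_2$ solves
\begin{gather*}
-c_1w'=aw+(c_2-c_1)|\phi_2'|+\int j(s,y)\,dy,\\
j(s,y)=(1-P(\phi_2(s)))J(s-y)\big[F(\phi_2(s),\phi_1(y))-F(\phi_2(s),\phi_2(y))\big].
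\end{gather*}
Here $a$ is a difference quotient in the local variable, and $|a-g'(0)|\leq C(\phi_1(s-1)+\phi_2(s))$. For $y<R\leq s$, we have $j\geq0$, with $j>0$ if $s-y<\ell_0$. For $y,s>R$, we have $|j|\leq CJ(s-y)(\phi_2(s)+\phi_1(y)+\phi_2(y))|w(y)|$.

Let $E(s)=\exp(\frac1{c_1}\int_R^sa)$. By Lemma \ref{lem:tail}, $Ew$ has a finite limit $A'\geq0$ at $+\infty$. Let $m=\sup_{s\geq R}E|w|<\infty$. Integrating from $s\geq R$ to $+\infty$, and using $E(\sigma)\leq CE(y)$ for $|\sigma-y|\leq1$, we get
$$
|E(s)w(s)-S(s)|\leq C\eps m,\qquad S(s):=A'+\frac1{c_1}\int_s^\infty E\Big((c_2-c_1)|\phi_2'|+\int_{y<R}j\,dy\Big).
$$
The function $S$ is nonnegative and nonincreasing, and $S(R)>0$. If $C\eps\leq1/3$, then $m\leq\frac32S(R)$. Hence $w(R)\geq\frac12S(R)>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:slide}
Let $\phi_1$ be a wave with speed $c_1$, and let $\phi_2$ be a profile with speed $c_2\geq c_1$. Assume either that $\phi_2$ is steep, or that $c_1=c_2$ and neither profile is steep. Then $\phi_2$ is a translate of $\phi_1$.
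\end{proposition}

\begin{proof}
Let $\phi_2^h=\phi_2(\cdot+h)$. In the first case, we call every $h\in\R$ admissible. In the second, we translate so that the two limits $A$ agree, and we call $h$ admissible if $h>0$. For each admissible $h_0$ there is $R$ such that, for $h\geq h_0$,
\begin{equation}\label{eq:tailprop}
\phi_2^h<\phi_1\text{ on }(-\infty,R]\quad\Longrightarrow\quad\phi_2^h\leq\phi_1\text{ on }\R.
\end{equation}
This follows from Lemma \ref{lem:cross} if $\phi_2$ is a steep wave, and it is clear in the other cases. By Lemma \ref{lem:order}(i), the premise of \eqref{eq:tailprop} holds for large $h$. Let $h_*>-\infty$ be the infimum of the admissible $h$ with $\phi_2^h\leq\phi_1$. Then $\phi_2^{h_*}\leq\phi_1$, and Lemma \ref{lem:order} gives
\begin{equation}\label{eq:gap}
c_1\big(\Phi(\phi_1)-\Phi(\phi_2^{h_*})\big)(s)\geq\frac12\int_s^\infty\big(G(\phi_1)-G(\phi_2^{h_*})\big).
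\end{equation}

Suppose that $h_*$ is admissible and $\phi_2^{h_*}\not\equiv\phi_1$. The two functions differ at arbitrarily large points. Otherwise, at the left endpoint of the largest half-line on which they agree, \eqref{eq:gap} would be strict with both sides zero. So the left-hand side of \eqref{eq:gap} is bounded below by a positive constant on each half-line $(-\infty,R]$. Since $\Phi(\phi_2)$ is Lipschitz, \eqref{eq:tailprop} allows us to decrease $h_*$, which is absurd.

Thus $\phi_2^{h_*}=\phi_1$ whenever $h_*$ is admissible. This settles the first case. In the second, it forces $h_*=0$. So $\phi_2\leq\phi_1$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TW}]
Let $c^*$ be the infimum of the wave speeds. By Lemma \ref{lem:exist}, $0<c^*\leq6L$. Profiles with $\phi(0)=1/2$ and speeds tending to $c^*$ converge, along a subsequence, to a profile with speed $c^*$. If they are waves, the limit solves \eqref{eq:TW} on $\R$. So there is a wave with speed $c^*$. By Proposition \ref{prop:slide}, no profile with speed $c\geq c^*$ is truncated. Hence waves exist for all $c\geq c^*$.

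Profiles with speed $c<c^*$ are truncated, so they obey the bound of Lemma \ref{lem:tail}. Letting $c\uparrow c^*$, we obtain a steep profile $\phi_*$ with speed $c^*$, which must be a wave. Proposition \ref{prop:slide} now shows that all waves with speed $c^*$ are translates of $\phi_*$, that no faster wave is steep, and that faster waves are unique. This gives (1) and (2).

In (3), the value $c^*$ is attained at $\psi=\phi_*$. Suppose that $\M[\psi]\leq c_1\Phi(\psi)$ with $0<c_1<c^*$. Then $c_1\Phi(\psi(s))\geq(g(1)+o(1))|s|$ as $s\to-\infty$. Take a truncated profile $\phi_2$ with speed $c_2\in(c_1,c^*)$. By Lemma \ref{lem:order}(i), some translate of $\phi_2$ touches $\psi$ from below at a finite point. At that point Lemma \ref{lem:order} gives $c_2\Phi(\psi)\leq\M[\psi]\leq c_1\Phi(\psi)$, a contradiction.
\end{proof}

\section{Spreading bounds: Proof of Proposition \ref{prop:rough}}\label{sec:rough}

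The function $\max(F(a,b),0)$ is Lipschitz, and nondecreasing in $b$. For $\vartheta>0$, the equation
\begin{equation}\label{eq:plus}
\pa_tv=\vartheta(1-P(v))\B^+[v]
\end{equation}
therefore has a comparison principle for measurable $[0,1]$-valued functions that are Lipschitz in time. Indeed, Gronwall's lemma applies to $\sup_x(\underline v-\overline v)_+$. By \eqref{eq:sandwich}, $u$ is a subsolution for $\vartheta=1$ and a supersolution for $\vartheta=1-\delta$. Let $u^{in}$ be supported in $B_{R_0}$.

\medskip
\emph{Upper bound.} Let $c'>c^*/(1-\delta)$ and $e\in\Sph$. We set $\overline v=1$ for $x\cdot e\leq R_0$, and $\overline v=\phi_*(x\cdot e-c't-A)$ elsewhere. For $x\cdot e>R_0$,
$$\pa_t\overline v=\frac{c'}{c^*}(1-P(\overline v))\B[\phi_*].$$
If $x\cdot e>R_0+1$, then $\frac{c'}{c^*}\B[\phi_*]\geq\B^+[\overline v]$ by \eqref{eq:sandwich}. If $R_0<x\cdot e\leq R_0+1$, the same holds for large $A$, because $\B[\phi_*](-\infty)=g(1)\geq\B^+[\overline v]$. So $\overline v$ is a supersolution for $\vartheta=1$. Since $e$ is arbitrary, $u\leq\phi_*(|x|-c't-A)$ for $|x|>R_0$.

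\medskip
\emph{Lower bound.} If $u(t,x_0)>0$, then $u>0$ in $B_{\ell_0}(x_0)$ at all later times. Hence $u>0$ for $t>0$, and \eqref{eq:sandwich} shows that $u\to1$ locally uniformly.

Let $0<c'<(1-\delta)c^*$, and choose $c_1<c^*$ with $c'<(1-\delta)c_1$. Let $\phi$ be a profile with speed $c_1$ and $\{\phi>0\}=(-\infty,0)$. Note that $\inf_{s\leq0}\B[\phi](s)>0$. We set $\underline v=\phi(s)$ with $s=|x|-c't-A$. It is a subsolution for $\vartheta=1-\delta$ provided that
$$\frac{c'}{c_1}\B[\phi](s)\leq(1-\delta)\B^+[\underline v](x)\qquad\text{whenever }s<0.$$
This holds for large $A$. Indeed, if $|x|\geq A/2$, then $|x+y|=|x|+y\cdot\frac x{|x|}+O(1/A)$ for $|y|\leq1$, so $\B^+[\underline v]\geq\B[\phi](s)-C/A$. If $|x|\leq A/2$, then $\B^+[\underline v]\geq g(\phi(-A/2))$, which tends to $g(1)$.

Finally, $\underline v(0,\cdot)$ has compact support and maximum less than $1$, so it lies below $u(t_0,\cdot)$ for some $t_0$. Thus $u(t_0+t,x)\geq\phi(|x|-c't-A)$. The proposition follows from these two bounds. \qed

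\section{An equation for the arrival time}\label{sec:arrival}

In the rest of the proofs, $P(u)=u^\gamma$ with $\gamma$ large, and $u$ is a localized solution. The letter $C$, and the constants in $O(\cdot)$, depend only on $d$, $K$ and $g$. In particular, \emph{they do not depend on $\gamma$}. Constants $C_u$ may also depend on $u$, on $\gamma$, and on the parameters $M$, $\Lambda$, $\rho$ introduced below. We have $\delta\leq C/\gamma\leq1/2$ and $c^*\leq C$.

\subsection{The history of a point}
We use the variable $v=\Psi(u):=\int_0^u\frac{db}{1-b^\gamma}$, for which $\pa_tv=\B[u]$. Let $U=\Psi^{-1}$ and
$$
Q=U^\gamma,\qquad f=g(U),\qquad h=g(1)-f\geq0,\qquad H=hQ.
$$
Note that $U'=1-Q$. We call \emph{orbit} a Lipschitz function $v:\R\to[0,\infty)$ with $Q(v(0))=1/2$ and $\frac{g_0}2U(v)\leq\dot v\leq L$.

\begin{lemma}\label{lem:orbit}
Let $\beta=g_0\gamma/8$. If $b$ lies between the values of two orbits at time $s$, then
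\begin{gather*}
|Q(b)-\one_{s>0}|\leq e^{-\beta|s|},\qquad|Q^{(j)}(b)|+\gamma|H^{(j)}(b)|\leq C\gamma^je^{-\beta|s|}\quad(j=1,2),\\
h(b)\leq C(|s|+1/\gamma),\qquad0\leq f'(b)\leq L,\qquad|f''(b)|\leq C(1+\gamma e^{-\beta|s|}).
\end{gather*}
For $s\leq0$, we also have $b/2\leq U(b)\leq e^{-g_0|s|/4}$.
\end{lemma}

\begin{proof}
Along an orbit, $q=Q(v)$ satisfies $\dot q=\gamma U^{\gamma-1}(1-q)\dot v\geq4\beta q(1-q)$. Hence $|Q(b)-\one_{s>0}|\leq e^{-4\beta|s|}$. Since $U^{\gamma-2}\leq Q^{1/2}$, we get
$$|Q^{(j)}|\leq C\gamma^jQ^{1/2}(1-Q)\leq C\gamma^je^{-2\beta|s|}.$$
The bound on $h$ follows from $1-2^{-1/\gamma}\leq1/\gamma$ and $\dot v\leq L$. The bounds on $f$ and $H$ then follow from $f'=g'(U)(1-Q)$ and Leibniz's rule. For $s\leq0$ we have $U'\geq1/2$, so $\frac d{ds}U(v)\geq\frac{g_0}4U(v)$.
\end{proof}

The \emph{arrival time} is
$$T(x)=\inf\{t\geq0\,;\,P(u(t,x))\geq1/2\}.$$
It is measurable, and locally bounded by Proposition \ref{prop:rough}. Let $u^{in}$ be supported in $B_{R_0}$. For $|x|>R_0$, we extend $u(\cdot,x)$ by zero to negative times. By \eqref{eq:sandwich}, $v_x(s):=\Psi(u(T(x)+s,x))$ is then an orbit. For $|x|>R_0+1$ and all $s\in\R$, it solves
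\begin{equation}\label{eq:site}
\dot v_x=g(1)-h(v_x)(1-\alpha)-\varpi,
\end{equation}
where
$$
(\alpha,\varpi)(s)=\int K(y)\,(Q,H)\big(v_{x+y}(s-T(x+y)+T(x))\big)\,dy.
$$
The planar wave $\phi_*(x\cdot e-c^*t)$ satisfies the same equation. Its arrival time is $x\cdot e/c^*$, and all points have the same orbit $v_*(s)=\Psi(\phi_*(-c^*s))$. We denote the corresponding fields by $\alpha_*$ and $\varpi_*$. By Theorem \ref{thm:TW}(2), $v_*$ decays faster than any exponential at $-\infty$.

\begin{lemma}\label{lem:lip}
We have $c^*\geq1/C$. Moreover, there is $R_1>R_0$ such that
\begin{equation}\label{eq:lip}
|T(x)-T(x')|\leq C(1+|x-x'|)
\end{equation}
whenever $|x|,|x'|\geq R_1$.
\end{lemma}

\begin{proof}
Let $|x|>R_0+1$ and $\lambda=g'(0)$. We write \eqref{eq:site} as $\dot v_x=f(v_x)(1-\alpha)+S$. Here $S=g(1)\alpha-\varpi\geq0$ is defined like $\alpha$, with $fQ$ in place of $Q$. In particular $\int_{-\infty}^0S\leq v_x(0)\leq2$.

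Every orbit satisfies $Q(v(s))\leq C(fQ)(v(s))+e^{-\beta|s|}$, so $\int_{-\infty}^0\alpha\leq C$. For $s\leq0$, we have $|f(v_x)/v_x-\lambda|\leq Cv_x\leq Ce^{-g_0|s|/4}$. The growth rate $(1-\alpha)f(v_x)/v_x$ thus differs from $\lambda$ by a function whose integral over $(-\infty,0)$ is at most $C$ in absolute value. Since $v_x(0)\in[1/2,2]$, Duhamel's formula gives
$$C^{-1}\leq\int_{-\infty}^0e^{-\lambda s}S(s)\,ds\leq C.$$
For any orbit, $\int_{-\infty}^0e^{-\lambda s}(fQ)(v(s-\sigma))\,ds$ is at most $Ce^{-\lambda\sigma}$, and it is at least $C^{-1}e^{-\lambda\sigma}$ when $\sigma\leq-1$. Consequently $\mathcal W=e^{-\lambda T}$ satisfies
$$C^{-1}\mathcal W(x)\leq K*\mathcal W(x)\leq C\,\mathcal W(x).$$

Fix $n$ such that $K^{*n}\geq1/C$ on $B_2$. If $|x-x'|\leq1$ and $|x'|>R_0+n+2$, then
$$\mathcal W(x)\leq CK*\mathcal W(x)\leq CK^{*n}*\mathcal W(x')\leq C\,\mathcal W(x').$$
So $|T(x)-T(x')|\leq C$. The same argument applied to the planar wave gives $1/c^*\leq C$.

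It follows that \eqref{eq:lip} holds if the segment $[x,x']$ avoids $B_{R_0+n+3}$, and that $0\leq T(x)\leq C|x|+C_u$. If the segment meets this ball, then $|x-x'|\geq|x|+|x'|-2(R_0+n+3)$, and \eqref{eq:lip} holds once $R_1$ is large.
\end{proof}

For $|x|<R_1$, we now redefine $T(x)$ as $\inf_{|x'|\geq R_1}(T(x')+C|x-x'|)$, and $v_x$ as $v_*$. Then \eqref{eq:lip} holds for all $x,x'$, and \eqref{eq:site} holds for $|x|>R_1+1$.

\subsection{Expansion around a planar wave}
Fix $e\in\Sph$ and set
\begin{gather*}
\sigma_y=y\cdot e/c^*,\qquad\Delta(x,y)=T(x+y)-T(x)-\sigma_y,\\
Y_x=v_x-v_*,\qquad\|Y\|=\sup_se^{-\beta|s|/4}|Y(s)|.
\end{gather*}
Then $|\Delta(x,y)|\leq C(1+|y|)$. Also $|Y_x(s)|\leq L|s|$, so $\|Y_x\|\leq C/\gamma$. Finally,
\begin{equation}\label{eq:cocycle}
\Delta(x+z,y)=\Delta(x,z+y)-\Delta(x,z).
\end{equation}
For $M\geq3$, let
$$\omega(y)=e^{-M(|y|-3)_+},\qquad N(\xi)=\min(\xi^2,|\xi|/\gamma).$$

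The next proposition says that $T$ satisfies a linear mean value relation, up to quadratic errors. It also says that deviations of a favorable sign can be discarded at a cost of order $1/\gamma$. This is what remains of the comparison principle.

\begin{proposition}\label{prop:law}
Let $M\geq3$ and $\gamma\geq Ce^M$. There are kernels $k_e=k_e^0+k_e^1$, independent of $u$, with $k_{Oe}(Oy)=k_e(y)$ for orthogonal $O$, which satisfy
\begin{equation}\label{eq:k}
\begin{gathered}
0\leq k_e^0\leq CK,\qquad|k_e^1|\leq C\omega/\gamma,\\
k_e^0\geq1/C\ \text{ on }B_{\ell_0}(-2\ell_0e),\qquad k_e^0\leq CK/\gamma\ \text{ on }\{y\cdot e\geq0\},
\end{gathered}
\end{equation}
and have the following property. Let $x\in\R^d$ and $\Delta=\Delta(x,\cdot)$. Let $\tilde\Delta$ be measurable, with $|\tilde\Delta|\leq|\Delta|$ and $\pm(\Delta-\tilde\Delta)\geq0$. Then
\begin{equation}\label{eq:law}
\pm\int\big(k_e^0\tilde\Delta+k_e^1\Delta\big)\leq C\int K\Big(\tilde\Delta^2+\frac{|\Delta-\tilde\Delta|}\gamma\Big)+C\int\omega N(\Delta)+C_ue^{-|x|}.
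\end{equation}
Moreover,
\begin{equation}\label{eq:shape}
\|Y_x\|^2\leq C\int\omega N(\Delta)+C_ue^{-|x|}.
\end{equation}
\end{proposition}

The proof uses the following functionals. Let $h_*=h(v_*)$, $a_*=f'(v_*)(1-\alpha_*)\in[0,L]$ and $E(s)=\exp\int_s^0a_*$. Let $\chi_\circ=E\one_{s<0}$. For $\tau\in\R$, let $\chi_\tau(s)=\mathrm{sign}(\tau)\exp\int_s^\tau a_*$ for $s$ between $0$ and $\tau$, and $\chi_\tau=0$ elsewhere. For $\iota\in\R\cup\{\circ\}$, we define
$$
\Xi_\iota(\sigma,v)=\int\chi_\iota(s)\big[h_*(s)Q(v(s-\sigma))-H(v(s-\sigma))\big]ds.
$$
Let $\mathsf b_\iota(\sigma)$ and $\mathsf A_\iota(\sigma)$ be the derivatives of $\Xi_\iota$ in $\sigma$ and in $v$ at $(\sigma,v_*)$, obtained by differentiating under the integral.

\begin{lemma}\label{lem:taylor}
Set $A_\circ=A_\circ'=1$, $A_\tau=(1+\gamma|\tau|)e^{L|\tau|}$ and $A'_\tau=A_\tau/\gamma$. Let $|\sigma|,|\xi|\leq C$. Then $|\mathsf b_\iota(\sigma)|\leq CA_\iota'$, and $|\mathsf A_\iota(\sigma)Y|\leq CA_\iota'\|Y\|$ for all $Y$. If $v_*+Y$ is an orbit, then
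\begin{multline*}
\big|\Xi_\iota(\sigma+\xi,v_*+Y)-\Xi_\iota(\sigma,v_*)-\mathsf b_\iota(\sigma)\xi-\mathsf A_\iota(\sigma)Y\big|\\
\leq C\min(A_\iota\xi^2,A_\iota'|\xi|)+CA_\iota|\xi|\,\|Y\|+C\gamma A_\iota'\|Y\|^2.
\end{multline*}
\end{lemma}

We prove this lemma in Section \ref{sec:taylor}, after deducing the proposition from it.

\begin{proof}[Proof of Proposition \ref{prop:law}]
For $|x|\leq R_1+1$, both inequalities hold if $C_u$ is large. So let $|x|>R_1+1$.

\medskip
\emph{Step 1: the equation for $Y_x$.} The fields $\alpha,\varpi$ involve $v_{x+y}(s-\sigma_y-\Delta(y))$. Let $\tilde\alpha,\tilde\varpi$ be defined in the same way with $\tilde\Delta$. Subtracting the equations for $v_x$ and $v_*$, we find
\begin{equation}\label{eq:Y}
\dot Y_x=\tilde aY_x+\F+h(v_x)(\alpha-\tilde\alpha)+(\tilde\varpi-\varpi),
\end{equation}
where
$$
\tilde a=(1-\tilde\alpha)\int_0^1f'(v_*+tY_x)\,dt\in[0,L],\qquad\F=h_*(\tilde\alpha-\alpha_*)-(\tilde\varpi-\varpi_*).
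$$
Let
$$n=\int K(y)\big(|\tilde\Delta(y)|+\|Y_{x+y}\|\big)dy\leq C,\qquad n'=\frac1\gamma\int K|\Delta-\tilde\Delta|,$$
and let $|w|_1=\int e^{(L+2)|s|}|w(s)|\,ds$. All time shifts involved are bounded by $C$, so Lemma \ref{lem:orbit} gives
\begin{gather}
|\tilde\alpha-\alpha_*|_1+\gamma|\tilde\varpi-\varpi_*|_1\leq Cn,\qquad|\tilde\varpi-\varpi|_1\leq Cn',\label{eq:fields}\\
|\tilde a-a_*|\leq L|\tilde\alpha-\alpha_*|+C(1+\gamma e^{-\beta|s|})|Y_x|.\label{eq:aa}
\end{gather}

\emph{Step 2: the solvability condition.} Let $\tilde E(s)=\exp\int_s^0\tilde a$, which lies in $[1,e^{L|s|}]$ for $s\leq0$. The function $\tilde EY_x$ vanishes at $0$ and at $-\infty$. Hence
$$
\int_{-\infty}^0\tilde E\,\big[\F+h(v_x)(\alpha-\tilde\alpha)+(\tilde\varpi-\varpi)\big]ds=0.
$$
Since $Q$ increases along orbits, we have $\pm h(v_x)(\alpha-\tilde\alpha)\leq0$. This term has a constant sign, so the identity and \eqref{eq:fields} bound $\int\tilde Eh(v_x)|\alpha-\tilde\alpha|$ by $C(n+n')$. Then \eqref{eq:Y} gives $\sup_{s\leq0}|Y_x|\leq C(n+n')$, and \eqref{eq:aa} gives $|\tilde E-E|\leq C(1+|s|)e^{L|s|}(n+n')$. Dropping the signed term from the identity, we obtain
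$$\mp\int_{-\infty}^0E\F\,ds\leq C(n^2+n').$$
Now $\int_{-\infty}^0E\F=\int K(y)[\Xi_\circ(\sigma_y+\tilde\Delta,v_{x+y})-\Xi_\circ(\sigma_y,v_*)]dy$. With $q(x):=\gamma\|Y_x\|^2$, Lemma \ref{lem:taylor} yields
\begin{equation}\label{eq:scalar}
\mp\int K(y)\big[\mathsf b_\circ(\sigma_y)\tilde\Delta+\mathsf A_\circ(\sigma_y)Y_{x+y}\big]dy\leq C\Big(\int K\tilde\Delta^2+K*q(x)+n'\Big).
\end{equation}

We have $-K(y)\mathsf b_\circ(\sigma_y)=k^0_e(y)+O(K(y)/\gamma)$, where
$$
k_e^0(y):=K(y)\int_{-\infty}^0E(s)h_*(s)\frac d{ds}Q(v_*(s-\sigma_y))\,ds\geq0.
$$
The upper bounds on $k_e^0$ in \eqref{eq:k} follow from Lemma \ref{lem:orbit}. If $y\cdot e\leq-\ell_0$, then $\sigma_y\leq-1/C$, so $h_*\geq1/C$ on $(-\infty,\sigma_y]$. On this interval $Q(v_*(\cdot-\sigma_y))$ increases by $1/2$. This gives the lower bound.

\medskip
\emph{Step 3: the shape of the orbit.} In this step we take $\tilde\Delta=\Delta$. Then \eqref{eq:Y} and $Y_x(0)=0$ give
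$$Y_x(\tau)=\int_0^\tau e^{\int_s^\tau\tilde a}\F(s)\,ds.$$
By \eqref{eq:fields}, the integral of $|\F|$ between $0$ and $\tau$ is at most $C(|\tau|+1/\gamma)n$. Hence $\|Y_x\|\leq Cn/\gamma$ and $|Y_x(\tau)|\leq Ce^{C|\tau|}n$. By \eqref{eq:aa}, replacing $\tilde a$ by $a_*$ in the formula for $Y_x$ produces an error of norm at most $Cn^2/\gamma$.

We regard $\mathsf b(\sigma)=(\mathsf b_\tau(\sigma))_{\tau\in\R}$ and $\mathsf A(\sigma)Y=(\mathsf A_\tau(\sigma)Y)_{\tau\in\R}$ as functions of $\tau$. Since $A_\tau e^{-\beta|\tau|/4}\leq C$, both $\mathsf b(\sigma)$ and the operator $\mathsf A(\sigma)$ have norm at most $C/\gamma$. Let
$$\mathcal N(x)=\int K(y)N(\Delta(x,y))\,dy+\one_{|x|\leq R_1+1}.$$
We use Lemma \ref{lem:taylor}, together with $\xi^2/\gamma\leq CN(\xi)$ for $|\xi|\leq C$ and $|\xi|\,\|Y\|\leq\xi^2/\gamma+\gamma\|Y\|^2$. We obtain
\begin{gather}
q\leq C\mathcal N+\frac C\gamma K*q,\label{eq:q}\\
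\Big\|Y_x-\int K(y)\big[\mathsf b(\sigma_y)\Delta(x,y)+\mathsf A(\sigma_y)Y_{x+y}\big]dy\Big\|\leq C(\mathcal N+K*q)(x).\label{eq:Yfix}
\end{gather}
Thanks to the indicator function in $\mathcal N$, these inequalities hold for all $x\in\R^d$.

\medskip
\emph{Step 4: elimination of $Y$.} Since $q$ and $\|Y_x\|$ are bounded, we can iterate \eqref{eq:q} and \eqref{eq:Yfix}. Let
$$\mathcal E=\mathcal N+\sum_{j\geq1}(C/\gamma)^{(j-2)_+}K^{*j}*\mathcal N.$$
We find $q+K*q\leq C\mathcal E$. We also find that $\int K(y)\mathsf A_\circ(\sigma_y)Y_{x+y}\,dy$ equals, up to $O(\mathcal E(x))$,
$$
\sum_{j\geq0}\int\mathsf A_\circ(\sigma_{y_0})\mathsf A(\sigma_{y_1})\cdots\mathsf A(\sigma_{y_j})\mathsf b(\sigma_{y_{j+1}})\,\Delta(x+y_0+\dots+y_j,y_{j+1})\prod_{i=0}^{j+1}K(y_i)\,dy_i.
$$
By \eqref{eq:cocycle}, this sum is the integral of $\Delta(x,\cdot)$ against a kernel bounded by
$$C\sum_{j\geq0}(C/\gamma)^{j+1}(K^{*(j+1)}+K^{*(j+2)})\leq C\omega/\gamma.$$
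Here we used $K^{*j}\leq C\one_{B_j}$ and $\gamma\geq Ce^M$. We let $k^1_e$ be the opposite of this kernel, plus the $O(K/\gamma)$ term of Step 2. Replacing $\tilde\Delta$ by $\Delta$ in the latter term costs $Cn'$. The construction is covariant under orthogonal maps because $K$ is radial.

Finally, \eqref{eq:cocycle} and the inequality $N(\xi+\xi')\leq4N(\xi)+4N(\xi')$ give, in the same way,
$$\mathcal E(x)\leq C\int\omega N(\Delta(x,\cdot))+C_ue^{-|x|}.$$
This proves \eqref{eq:shape}. Together with \eqref{eq:scalar}, it also proves \eqref{eq:law}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:taylor}}\label{sec:taylor}
We drop the index $\iota$. The function $\chi h_*$ has bounded variation on bounded sets, and its jumps have size $O(1/\gamma)$ for $\chi_\circ$ and $O(A_\tau/\gamma)$ for $\chi_\tau$. This is because $h_*(s)\leq C(|s|+1/\gamma)$. For $|\sigma|\leq C$, we deduce
\begin{gather}
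\int\gamma e^{-\beta|s-\sigma|/2}|\chi|\,(h_*+1/\gamma)\,ds\leq CA',\label{eq:A1}\\
\int\gamma e^{-\beta|s-\sigma|/2}\big(|d(\chi h_*)|+\tfrac1\gamma|d\chi|\big)(s)\leq CA.\label{eq:A2}
\end{gather}
Lemma \ref{lem:orbit} and \eqref{eq:A1} give the bounds on $\mathsf b$ and $\mathsf A$. They also give
$$|\Xi(\sigma,v_*+Y)-\Xi(\sigma,v_*)-\mathsf A(\sigma)Y|\leq C\gamma A'\|Y\|^2.$$
Next, an integration by parts shows that, for any orbit $v$,
$$
\pa_\sigma\Xi(\sigma,v)=\int Q(v(s-\sigma))\,d(\chi h_*)(s)-\int H(v(s-\sigma))\,d\chi(s).
$$
By Lemma \ref{lem:orbit} and \eqref{eq:A2}, it follows that
$$|\mathsf b(\sigma)-\mathsf b(\sigma')|\leq CA|\sigma-\sigma'|,\qquad|\pa_\sigma\Xi(\sigma,v_*+Y)-\mathsf b(\sigma)|\leq CA\|Y\|.$$
Integrating $\pa_\sigma\Xi(\cdot,v_*+Y)$ from $\sigma$ to $\sigma+\xi$ gives the result. \qed

\section{Position and shape of the front: Proof of Theorem \ref{thm:main}}\label{sec:front}

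By rotation covariance, the moments of $k_e$ have the form
\begin{equation}\label{eq:moments}
\begin{gathered}
\int k_e=m_0,\qquad\int k_e\,y=-m_1e,\\
\frac12\int k_e\,y\otimes y=m_\parallel\,e\otimes e+m_\perp(I-e\otimes e),\qquad\mu:=\frac{m_\perp}{m_1}.
\end{gathered}
\end{equation}
If $d=1$, we put $m_\perp=1$. By \eqref{eq:k}, for large $\gamma$ we have $m_0,m_1,m_\perp\in[1/C,C]$ and $|m_\parallel|\leq C$. Let $\varphi$ be a smooth function with $|\na\varphi|\leq C$ such that
$$\varphi(x)=\frac{|x|+(d-1)\mu\ln|x|}{c^*}\qquad\text{for }|x|\geq1,$$
and set $Z=T-\varphi$. We must show that $Z$ has a limit in each direction. So far we know, from Lemma \ref{lem:lip} and Proposition \ref{prop:rough}, that
\begin{equation}\label{eq:Zrough}
|Z(x+y)-Z(x)|\leq C(1+|y|),\qquad|Z(x)|\leq\frac C\gamma|x|+C_u.
\end{equation}
We will choose a large $\Lambda$, then $M$, then a large length $\rho$, and finally $\gamma_0$. All of them depend only on $d$, $K$ and $g$.

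\subsection{The entropy inequality}
Let $W=e^{\mp\Lambda Z}$, $w=\sqrt W$ and $\omega_1=(1+|y|)\omega$.

\begin{lemma}\label{lem:entropy}
Let $\Lambda\geq1$, let $M$ be a large multiple of $\Lambda$, and let $\gamma\geq Ce^M$. Let $r=|x|\geq2$, $e=x/r$ and $x'=x+z$ with $z\in\R^d$. Then, for both signs and with $C$ independent of $\Lambda$,
\begin{multline}\label{eq:entropy}
\int k_e(y)\big(W(x'+y)-W(x')\big)dy\\
\geq\int\Big(\frac12k_e^0-\frac C\Lambda\omega_1\Big)(y)\big(w(x'+y)-w(x')\big)^2dy-C_u\frac{(1+|z|)^2}{r^2}W(x').
\end{multline}
\end{lemma}

\begin{proof}
Let $\zeta=\mp\Lambda\Delta(x',\cdot)$, $\tilde\zeta=\max(\zeta,-2)$ and $\psi(\zeta)=(e^{\zeta/2}-1)^2$. We use the elementary inequalities
$$
e^\zeta-1-\tilde\zeta\geq\psi(\zeta),\qquad\tilde\zeta^2\leq C\psi(\zeta),\qquad0\leq e^\zeta-1-\zeta\leq C(1+|\zeta|)\psi(\zeta).
$$
We have $|\zeta|\leq C\Lambda(1+|y|)$, and we may assume $\gamma\geq\Lambda^2$. Distinguishing $|\zeta|\leq1$ from $|\zeta|>1$, we get
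$$
\Lambda N(\Delta)+\frac{|\zeta-\tilde\zeta|}\gamma+\frac{e^\zeta-1-\zeta}\gamma\leq\frac C\Lambda(1+|y|)\psi(\zeta).
$$
We apply \eqref{eq:law} at $x'$ with $\tilde\Delta=\mp\tilde\zeta/\Lambda$ and multiply by $\Lambda$. This gives
$$-\int(k_e^0\tilde\zeta+k_e^1\zeta)\leq\frac C\Lambda\int\omega_1\psi(\zeta)+C_ue^{-|x'|}.$$
Since $k_e(e^\zeta-1)=k^0_e(e^\zeta-1-\tilde\zeta)+k_e^1(e^\zeta-1-\zeta)+(k_e^0\tilde\zeta+k_e^1\zeta)$, it follows that
\begin{equation}\label{eq:flat}
\int k_e(e^\zeta-1)\geq\int\Big(k_e^0-\frac C\Lambda\omega_1\Big)\psi(\zeta)-C_ue^{-|x'|}.
\end{equation}

We now account for curvature. Write $\zeta=\zeta_0+\zeta_1$, where $e^{\zeta_0}=W(x'+y)/W(x')$ and $\zeta_1=\mp\Lambda(\varphi(x'+y)-\varphi(x')-\sigma_y)$. Let $\perp$ denote the projection orthogonal to $e$. For all $\xi\in\R^d$,
$$c^*\na\varphi(x+\xi)=e+\frac{\xi_\perp+(d-1)\mu e}r+O\Big(\frac{(1+|\xi|)^2}{r^2}\Big).$$
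Therefore
$$
\zeta_1=\mp\frac\Lambda{c^*r}\Big(z_\perp\cdot y_\perp+\frac{|y_\perp|^2}2+(d-1)\mu\,y\cdot e\Big)+O\Big(\Lambda\frac{(1+|y|)^3(1+|z|)^2}{r^2}\Big).
$$
By the definition of $\mu$, the first term has zero integral against $k_e$. So $|\int k_e\zeta_1|\leq C\Lambda(1+|z|)^2/r^2$. We also have $|\zeta_1|\leq C\Lambda(1+|y|)^2(1+|z|)/r$ and $|\zeta_0|+|\zeta_1|\leq C\Lambda(1+|y|)$.

Set $\Theta=e^{2|\zeta_0|+2|\zeta_1|}\zeta_1^2$. The mean value theorem and Young's inequality give
$$
|e^\zeta-e^{\zeta_0}-\zeta_1|\leq\frac{\psi(\zeta_0)}\Lambda+C\Lambda\Theta,\qquad\frac12\psi(\zeta_0)-\Theta\leq\psi(\zeta)\leq2\psi(\zeta_0)+\Theta.
$$
Since $M$ is a large multiple of $\Lambda$, we have $\int\omega_1\Theta\leq C_u(1+|z|)^2/r^2$. The term $e^{-|x'|}$ obeys the same bound. We insert these estimates in \eqref{eq:flat} and multiply by $W(x')$.
\end{proof}

The first term on the right of \eqref{eq:entropy} has no sign at a given point. It becomes nonnegative after averaging in $z$. Let $\eta$ be the probability density proportional to $e^{-\sqrt{1+|z|^2}}$, and set
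\begin{gather*}
\kappa(e,y)=\int k_e(y')\big(\eta(y-y')-\eta(y)\big)dy',\\
\D(x)=\int_{B_1}\int_{B_1}\big(Z(x+z+y)-Z(x+z)\big)^2dy\,dz.
\end{gather*}
The kernel $\kappa$ has zero mass, and its first and second moments are those of $k_e$. By rotation covariance, derivatives in $e$ can be transferred to $\eta$. So $\kappa$ is smooth in $e$, and its derivatives of order at most $3$ are bounded by $Ce^{-|y|}$.

\begin{proposition}\label{prop:sub}
One can fix $\Lambda$ so that the following holds for large $\gamma$. For every $s\in\R$, the function $V=V_s:=\cosh(\Lambda(Z-s))-1\geq0$ satisfies, for $r=|x|\geq2$,
\begin{equation}\label{eq:sub}
\int\kappa\big(\tfrac xr,y\big)V(x+y)\,dy\geq\frac1C\D(x)-\frac{C_u}{r^2}\int e^{-|z|/2}\big(1+V(x+z)\big)dz.
\end{equation}
The constants do not depend on $s$.
\end{proposition}

\begin{proof}
By \eqref{eq:Zrough}, all the integrals converge when $\gamma$ is large. Fix $x$ and $e=x/r$, and let
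$$D(y)=\int\eta(z)\big(w(x+z+y)-w(x+z)\big)^2dz.$$
Since $\eta(z+y)\leq e^{|y|}\eta(z)$, we have
$$\sqrt{D(y+y')}\leq\sqrt{D(y)}+e^{|y|/2}\sqrt{D(y')},\qquad D(-y)\leq e^{|y|}D(y).$$
For $|y|\leq\ell_0/2$, we write $y=(y+y')-y'$ and average over $y'\in B_{\ell_0/2}(-2\ell_0e)$. By \eqref{eq:k}, this gives $D(y)\leq C\int k_e^0D$. Cutting a general $y$ into short steps, we get
$$D(y)\leq C(1+|y|)^2e^{|y|}\int k_e^0D.$$
Hence $\int\omega_1D\leq C\int k_e^0D$, with $C$ independent of $M\geq3$.

We now fix $\Lambda$ so large that the constant in \eqref{eq:entropy} satisfies
\begin{equation}\label{eq:Lambda}
\frac C\Lambda\int\omega_1D\leq\frac14\int k_e^0D,\qquad\frac C\Lambda\int\omega_1\leq\frac12\int k_e^0.
\end{equation}
Integrating \eqref{eq:entropy} against $\eta(z)$ gives
$$\int\kappa(e,y)W(x+y)\,dy\geq\frac1C\int_{B_1}D-\frac{C_u}{r^2}\int e^{-|z|/2}W(x+z)\,dz.$$
We multiply by $\frac12e^{\pm\Lambda s}$ and add the inequalities for the two signs. It remains to use $\int\kappa=0$ and
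$$(e^a-e^b)^2+(e^{-a}-e^{-b})^2\geq8\sinh^2\frac{a-b}2\geq2(a-b)^2.\qedhere$$
\end{proof}

\subsection{A mean value inequality}
To second order, the operator in \eqref{eq:sub} is a heat operator on the sphere, in which $-\mu/r$ plays the role of time. We therefore test \eqref{eq:sub} against the heat kernel $\G_\tau(\theta)$ of $\Sph$ with pole $\theta_0$. For $\tau\leq1$ and $j\leq6$, it satisfies the Gaussian bounds \cite{LY,Hsu}
\begin{equation}\label{eq:heat}
\G_\tau\geq C^{-1}\tau^{\frac{1-d}2}e^{-C|\theta-\theta_0|^2/\tau},\qquad\tau^{\frac j2}|\na^j\G_\tau|\leq C\G^*_\tau,\qquad\G_\tau^*:=\tau^{\frac{1-d}2}e^{-|\theta-\theta_0|^2/(C\tau)}.
\end{equation}
If $d=1$, we take $\G_\tau=\G_\tau^*=\one_{\theta=\theta_0}$.

Let $\rho\geq10$ be large, $r_0\geq\rho^2$, and $x_0=R\theta_0$ with $R\geq4r_0$. Let $\chi(r)$ be a smooth cutoff with the following properties.
\begin{itemize}
\item It increases from $0$ to $1$ on $[r_0,r_0+\sqrt{r_0}]$, where $|\chi^{(j)}|\leq Cr_0^{-j/2}$. This part does not depend on $R$.
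\item It decreases from $1$ to $0$ on $[R-2\rho,R+2\rho]$, where $|\chi^{(j)}|\leq C\rho^{-j}$, and $-\chi'\geq1/(C\rho)$ on $[R-\rho,R+\rho]$.
\item It is constant elsewhere.
\end{itemize}
For $x=r\theta$, we define
$$
\Gamma(x)=\chi(r)\,r^{1-d}\G_{\tau(r)}(\theta),\qquad\tau(r)=\mu\Big(\frac1r-\frac1{R+\rho^2}\Big).
$$
Let $\nu$ be the probability measure with density $\chi'(r)r^{1-d}\G_{\tau(r)}(\theta)$ on the shell $\{r_0\leq r\leq r_0+\sqrt{r_0}\}$. We write $\langle V\rangle(x)$ for the mean of $V$ over $B_\rho(x)$, and
$$V^\sharp(x)=\sup_ze^{-|z|/\rho}\langle V\rangle(x+z).$$
By \eqref{eq:Zrough}, we may take $\gamma$ so large that $V(x)=O(e^{|x|/(2\rho)})$ at infinity. Then $V^\sharp$ is finite.

\begin{lemma}\label{lem:mean}
There is a measure $m\geq0$, independent of $s$ and supported in $\overline{B_{R+3\rho}}$, such that
\begin{equation}\label{eq:mean}
\langle V\rangle(x_0)+\int\Gamma\D\leq C\int V\,d\nu+\int V^\sharp dm+\frac{C_u}{r_0}.
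\end{equation}
It satisfies
\begin{equation}\label{eq:m}
m(\R^d)\leq\frac C\rho+\frac{C_u}{\sqrt{r_0}},\qquad\limsup_{S\to\infty}\ \limsup_{R\to\infty}\ m\big(\R^d\setminus B_S(x_0)\big)\leq\frac{C_u}{\sqrt{r_0}}.
\end{equation}
The constants do not depend on $s$, $r_0$ or $x_0$, and $C$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
We multiply \eqref{eq:sub} by $\Gamma$ and integrate. With $\Gamma_y(x)=\Gamma(x)\kappa(x/|x|,y)$, the left-hand side becomes $\int V(x)\int\Gamma_y(x-y)\,dy\,dx$. We expand $\Gamma_y(x-y)$ to second order around $x$. The resulting terms give $\int V\mathcal L^*\Gamma$, where $\mathcal L^*$ is the adjoint of
$$
\mathcal L=-m_1\pa_r+m_\parallel\pa_r^2+m_\perp\Big(\frac{d-1}r\pa_r+\frac{\Delta_{\Sph}}{r^2}\Big).
$$
The remainder is at most
$$
C\int_0^1\!\!\int|y|^3e^{-|y|}\int\mathcal E_3(x)V(x+ty)\,dx\,dy\,dt,\qquad\mathcal E_3=\sum_{j\leq3}r^{j-3}|\na^j\Gamma|.
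$$
Write $\G=\G_{\tau(r)}$. Since $m_1\tau'=-m_\perp/r^2$, the two terms containing $\Delta_{\Sph}\G$ at leading order cancel, and
$$
r^{d-1}\mathcal L^*\Gamma=m_1\chi'\G+m_\parallel\pa_r^2(\chi\G)-(d-1)m_\perp\pa_r(\chi\G/r).
$$

Let $\varsigma(r)=\min(r,R+\rho^2-r)$. On the $\rho$-neighborhood of the support of $\Gamma$, we have $\varsigma\geq\rho^2/2$, and $r^2\tau$ is comparable to $\varsigma$. By \eqref{eq:heat}, each tangential derivative of $\G$ brings a factor $\varsigma^{-1/2}$ and each radial derivative a factor $\varsigma^{-1}$. Each derivative of $\chi$ brings a factor $\varsigma^{-1/2}$. Therefore
$$
\mathcal E_3+\big|\mathcal L^*\Gamma-m_1r^{1-d}\chi'\G\big|\leq C\big(\varsigma^{-3/2}+\varsigma^{-1}\one_I(r)\big)r^{1-d}\G^*_{\tau(r)},
$$
where $I$ is the $\rho$-neighborhood of the support of $\chi'$. After increasing the constant in $\G^*$, the same bound holds for the supremum of the left-hand side over $B_\rho(x)$.

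For any $\mathcal E\geq0$, averaging over translations by $B_\rho$ gives
$$
\int\mathcal E(x)V(x+z)\,dx\leq e^{|z|/\rho}\int\Big(\sup_{B_\rho(x)}\mathcal E\Big)V^\sharp(x)\,dx.
$$
So all the error terms, including the last term of \eqref{eq:sub}, are bounded by $\int V^\sharp dm+C_u/r_0$. Here $m$ has density
$$
C\big(\varsigma^{-3/2}+\varsigma^{-1}\one_I+C_ur^{-2}\big)r^{1-d}\G^*_{\tau(r)}\qquad\text{on }\{r_0-\rho\leq r\leq R+3\rho\}.
$$
The main term $m_1r^{1-d}\chi'\G$ is the density of $m_1\nu$ on the inner shell. On the outer shell it is nonpositive, and by \eqref{eq:heat} it is at most $-\rho^{-d}/C$ on $B_\rho(x_0)$. This proves \eqref{eq:mean}.

Finally, $\int\G_\tau^*d\theta\leq C$, so integrating in $r$ gives the first bound in \eqref{eq:m}. The region $r\leq R/2$ has mass at most $C_u/\sqrt{r_0}$. The region $R/2\leq r\leq R-S'$ has mass at most $C/\sqrt{S'}+C_u/R$. On the remaining region, the Gaussian has transverse width $O(\sqrt{S'}+\rho)$. This gives the second bound.
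\end{proof}

\subsection{End of the proof}
We fix $\rho$ so that $C/\rho\leq1/100$ in \eqref{eq:m}, and then $\gamma_0$ so that all the conditions above hold for $\gamma\geq\gamma_0$. We only consider values of $r_0$ for which $m(\R^d)\leq1/50$.

\medskip
\emph{Step 1: $Z$ is bounded.} Take $V=V_0$ and fix $r_0$. For $R'>0$, let
$$\mathcal S(R')=\sup_xe^{-(|x|-R')_+/\rho}\langle V\rangle(x)<\infty.$$
If $|x|\leq|x_0|+3\rho$, then $V^\sharp(x)\leq e^3e^{(|x_0|-R')_+/\rho}\mathcal S(R')$. Since $e^3<25$ and $V$ is locally bounded, \eqref{eq:mean} gives $\mathcal S(R')\leq C'+\frac12\mathcal S(R')$, with $C'$ independent of $R'$. So $\langle V\rangle$ is bounded. By \eqref{eq:Zrough}, $Z$ is bounded as well.

\medskip
\emph{Step 2: $Z$ is nearly constant along a sequence of scales.} Fix $\theta_0$ and let $R\to\infty$ in \eqref{eq:mean}. By Step 1 and Fatou's lemma,
$$\int_{|x|\geq2r_0}r^{1-d}\G_{\mu/r}(\theta)\,\D(x)\,dx<\infty.$$
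By the lower bound in \eqref{eq:heat}, for each integer $j$ the mean of $\D$ over $B_{2j\sqrt r}(r\theta_0)$ is an integrable function of $r$ near infinity. As $1/r$ is not integrable, we can choose $r_j\geq j^4$ for which this mean is at most $j^{-d-3}/r_j$.

For large $S$, cutting segments into steps of length at most one shows that the variance of $Z$ over a ball of radius $S$ is at most $CS^2$ times the mean of $\D$ over the doubled ball. Hence, if $s_j$ denotes the mean of $Z$ over $B^j:=B_{j\sqrt{r_j}}(r_j\theta_0)$,
$$\int_{B^j}|Z-s_j|^2\leq C\,r_j^{d/2}/j.$$
Along a subsequence, $s_j$ converges to some $s$.

Let $\nu_j$ be the measure $\nu$ associated with $r_0=r_j$, $R=\infty$ and $\theta_0$. Its density is at most $Cr_j^{-d/2}$, and $\nu_j(B^j)\to1$. Since $Z$ is bounded, we conclude that $\int V_s\,d\nu_j\to0$.

\medskip
\emph{Step 3: convergence of the means.} In this step and the next, limits are taken as $|x|\to\infty$ and $x/|x|\to\theta_0$. Let $A=\limsup\langle V_s\rangle(x)$. Since $V_s$ is bounded, we also have $\limsup V_s^\sharp(x)=A$. We apply \eqref{eq:mean} with $x_0=x$ and $r_0=r_j$. The density of $\nu$ converges uniformly to that of $\nu_j$, so \eqref{eq:m} gives
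$$A\leq C\int V_s\,d\nu_j+\frac A{50}+\frac{C_u}{\sqrt{r_j}}.$$
Letting $j\to\infty$, we find $A=0$. Thus $Z(x+\cdot)\to s$ in $L^1_{loc}(\R^d)$.

\medskip
\emph{Step 4: pointwise convergence.} Suppose that $Z(x)\to s'$ along a sequence. We pass to the limit in \eqref{eq:entropy} with $z=0$. By \eqref{eq:Lambda}, the right-hand side has a nonnegative limit. So $m_0(e^{\mp\Lambda s}-e^{\mp\Lambda s'})\geq0$ for both signs, and $s'=s$.

We have shown that for each $\theta_0$, the function $Z(x)$ has a limit $s(\theta_0)$ as $|x|\to\infty$ and $x/|x|\to\theta_0$. It follows that $s$ is continuous and, by compactness of the sphere, that $Z(r\theta)\to s(\theta)$ uniformly in $\theta$.

\medskip
\emph{Step 5: convergence to the wave.} With $e=x/|x|$, we now have $\Delta(x,y)\to0$ as $|x|\to\infty$, for each $y$. By \eqref{eq:shape} and dominated convergence, $v_x\to v_*$ locally uniformly. The functions $U(v_x)$ are monotone with values in $[0,1]$, and $U(v_*)$ has limits $0$ and $1$. So $U(v_x)\to U(v_*)$ uniformly on $\R$. This means that
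$$
\sup_{t\geq0}\Big|u(t,x)-\phi_*\Big(|x|-c^*t+(d-1)\mu\ln|x|+c^*s\big(\tfrac x{|x|}\big)\Big)\Big|\to0\qquad\text{as }|x|\to\infty.
$$
If $\big||x|-c^*t\big|\leq\sqrt t$, then $\ln|x|=\ln t+\ln c^*+o(1)$. Outside this region and for $|x|\geq1$, the arguments of $\phi_*$ with $\ln|x|$ and with $\ln t$ tend to $+\infty$ or to $-\infty$ together. On bounded sets, $u\to1$. Theorem \ref{thm:main} follows, with $s_\infty=c^*s+(d-1)\mu\ln c^*$. \qed

\begin{proof}[Proof of Corollary \ref{cor:speed}]
The first statement is immediate from Theorem \ref{thm:main}. For the second, Lemma \ref{lem:lip} allows us to assume, along a subsequence, that $c^*_\gamma\to c\in(0,\infty)$ and $v_*\to v$ locally uniformly. We have $U(b)\to\min(b,1)$ and $H\to0$ uniformly, $v(0)=1$, and $Q(v_*(s))\to\one_{s>0}$ for $s\neq0$. Passing to the limit in \eqref{eq:site}, we see that $\phi(z)=v(-z/c)$ solves
$$-c\phi'(z)=g(\phi)+(g(1)-g(\phi))\int_z^\infty J\quad\text{for }z>0,\qquad\phi(0)=1.$$
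Moreover, $\dot v_*\leq Lv_*+L\alpha_*$, and $\alpha_*(s)\leq e^{-\beta(|s|-1/c^*_\gamma)}$ for $s\leq-1/c_\gamma^*$. Hence $v_*(-1/c_\gamma^*)\leq C/\gamma$, and $\phi$ vanishes at $z=\ell=1$. By \cite[Proposition 6.2]{BM}, the only $c>0$ for which this happens is the minimal speed of the obstacle problem.
\end{proof}

\section{Conclusion and perspectives}

Although \eqref{eq:star} does not preserve order, its traveling waves are organized as those of a monotone equation with a pushed front. They fill a half-line of speeds, each is unique, and only the slowest has a steep tail. For stiff pressure laws, this wave attracts every localized colony, and the initial shape is remembered only through the bounded shift $s_\infty$.

The main question left open is whether Theorem \ref{thm:main} holds for all $\gamma\geq1$. For $\gamma<\gamma_0$ we only have the bounds of Proposition \ref{prop:rough}, and we have not made $\gamma_0$ explicit. The order structure of Lemma \ref{lem:order} holds for every $\gamma$. However, it requires the two functions to have the half-line $(s,\infty)$ as a common sublevel set, and we do not know how to exploit it in the evolution problem. The rate of convergence and the regularity of $s_\infty$ also remain to be studied.

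Section \ref{sec:front} uses little about the model beyond the rough bounds \eqref{eq:Zrough} and Proposition \ref{prop:law}. It may therefore apply to other isotropic models whose fronts are selected nonlinearly and which come close to preserving order.

\end{document}
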